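\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vs}{\mathbf{s}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vd}{\mathbf{d}}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\vv}{\mathbf{v}}
\DeclareMathOperator{\Hol}{Hol}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[teo]{Definition}
\numberwithin{equation}{section}

\title[Boundary values and Bergman projectors]{Boundary Values and Bergman
Projectors on Homogeneous Siegel Domains: A Short Proof}
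\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32A36, 42B35, 32M10}
\keywords{Bergman spaces, homogeneous Siegel domains, boundary values,
Bergman projectors, sampling}

\begin{document}

\begin{abstract}
Calzi and Peloso described the boundary values of the mixed norm Bergman spaces
on a homogeneous Siegel domain by means of Besov spaces, and deduced the
boundedness of Bergman projectors. We give a short proof of these results for
the whole range of exponents, including the spaces defined by vanishing at
infinity. It rests on a reproducing formula, obtained from the mean value
property and one shift of contour, and on a maximal inequality of Peetre type.
It uses neither representation theory nor the $L^2$ theory of Bergman and Hardy
spaces. We also give a short, independent proof of their sampling theorem.
\end{abstract}

\maketitle

\section*{Introduction}

The subject of this paper is the monograph~\cite{CP} of Calzi and Peloso on the
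weighted Bergman spaces $A^{p,q}_\vs$, $p,q\in\,]0,\infty]$, of a homogeneous
Siegel domain $D$. That work does not label any one result as its main theorem.
We give this name to the results on boundary values and Bergman projectors in
its last chapter, whose proofs draw on all the preceding chapters. They are
collected in Theorem~\ref{main} below, and our aim is to prove them directly.

The mechanism is best seen on the upper half-plane. If $f$ belongs to a Bergman
space and $f_h=f(\,\cdot+ih)$, then raising the height by $h$ multiplies the
Fourier transform by $\ee^{-\lambda h}$. The frequencies of size $\lambda$ of
the boundary value of $f$ can therefore be read off at the height $1/\lambda$,
and this places the boundary value in a Besov space. Up to a fractional
derivative, the Bergman projector is the holomorphic extension operator composed
with its adjoint, so that it is bounded when suitable estimates for the
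extension hold.

On a general Siegel domain, $h$ and $\lambda$ run through a cone and its dual,
and the real line becomes a nilpotent group $\Nc$, usually non-commutative. The
works closest to ours are the following.
\begin{itemize}
\item Ricci and Taibleson~\cite{RT} treated the half-plane for all $p$ and $q$.
\item B\'ekoll\'e, Bonami, Garrig\'os, and Ricci~\cite{BBGR} treated tube domains
over symmetric cones for $p,q\geq1$; see also Debertol~\cite{De}. They introduced
the Besov spaces adapted to the cone, reduced the estimate of the extension to a
decoupling inequality, and reached the projector by duality. This plan is
followed in~\cite{CP}, and we follow it too.
\item Nana~\cite{Na} obtained bounds for Bergman projectors on homogeneous Siegel
domains of type II, for a different mixed norm.
\item Calzi and Peloso~\cite{CP} proved Theorem~\ref{main} by means of the
Fourier transform of $\Nc$, as developed by Ogden and V\'agi~\cite{OV}. The later
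papers~\cite{C1,CP2,CP3} build on their work, and we know of no other proof in
this generality.
\item The Euclidean Fourier transform on the centre of $\Nc$ is an auxiliary tool
in~\cite[Chapter 4]{CP}, and plays a larger role in~\cite{C2,CP3}.
\end{itemize}

Our simplification comes from two lemmas. Lemma~\ref{repr} shows that the
non-commutative convolutions which define the Besov spaces act on holomorphic
functions as Euclidean Fourier multipliers in the central variable. Its proof
takes a few lines and only requires boundedness. Hence the boundary value of any
$f\in A^{p,q}_\vs$ can be written down explicitly, whereas in~\cite{CP} it is
obtained from the Hardy space $H^2$ by density and weak compactness.
Lemma~\ref{max} is a maximal inequality which yields the multiplier and
discretization estimates for all $p>0$ at once.

These lemmas allow us to drop the following ingredients of the original proof:
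the Bargmann representations, the Plancherel formula, and the Paley--Wiener
theorems of Chapter~1; Kor\'anyi's lemma and the norms of the kernels in
Chapter~2; the monotonicity, density, and sampling theorems of Chapter~3; and the
algebra of test functions, the weak compactness and duality theorems, and the
Riemann--Liouville operators of Chapter~4. No result of~\cite{CP} enters the
proofs. Besides textbook analysis, the proof of Theorem~\ref{main} uses only the
classical facts (H1)--(H3) below.

Section~\ref{s1} contains the definitions and the statement, and
Section~\ref{s2} the lemmas. The theorem is proved in Sections~\ref{s3}
and~\ref{s4}. The sampling theorem is no longer needed, but it is a central
result of~\cite{CP} in its own right, and we give it a short proof in
Section~\ref{s5}. We do not reprove the theorems on atomic decomposition and
duality.

We end with some conventions. We denote by $p'$ the conjugate exponent of
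$\max(1,p)$. On $\R^r$, the relations $\succ$ and $\geq$ mean strict and weak
inequality in every coordinate. A subscript $0$ on a Lebesgue or sequence space
denotes the closure of the compactly supported (continuous) elements. The symbols
$\lesssim$ and $\approx$ denote inequalities up to constants, and $c>0$ may change
from line to line. An equality between spaces includes the equivalence of their
quasi-norms.

\section{General Definitions}\label{s1}

Here we fix the notation, recall what we need about homogeneous cones, and state
the theorem.

Let $E$ be a complex space of dimension $n\geq 0$ and $F$ a real space of dimension
$m>0$. Let $\Omega\subseteq F$ be an open convex cone without lines, with open
dual cone $\Omega'$, and let $\Phi\colon E\times E\to F_\C$ be hermitian, with
$\Phi(\zeta)\coloneqq\Phi(\zeta,\zeta)\in\overline\Omega\setminus\{0\}$ for
$\zeta\neq0$. Set $\rho(\zeta,z)=\Im z-\Phi(\zeta)$ and $D=\rho^{-1}(\Omega)$. The
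group $\Nc$ is $E\times F$ with the product
\[
(\zeta,x)(\zeta',x')=(\zeta+\zeta',x+x'+2\Im\Phi(\zeta,\zeta')).
\]
Lebesgue measure is invariant on both sides, $y^{-1}=-y$, and
$(u*\psi)(y)=\int u(y')\psi(y'^{-1}y)\dd y'$. We write $\|\cdot\|_p$ for the
quasi-norm of $L^p(\Nc)$. For $y=(\zeta,x)\in\Nc$ and $h\in\Omega$, put
\[
[y,h]=(\zeta,x+i\Phi(\zeta)+ih)\in D,\qquad f_h(y)=f([y,h]).
\]
The left translations $[y,h]\mapsto[y_0y,h]$ are affine biholomorphisms of $D$.

We assume that $D$ is homogeneous. By the theory of Vinberg and
Gindikin~\cite{Vi,Gi}, there is a group $T_+$, containing the homotheties, which
acts linearly and simply transitively on $\Omega$, and by transposition on
$\Omega'$, so that $\langle\lambda t,h\rangle=\langle\lambda,th\rangle$. For
suitable base points $e_\Omega$ and $e_{\Omega'}$ it has the following properties.
\begin{itemize}
\item[(H1)] $T_+$ is the subset of a Euclidean space where $r$ of the coordinates,
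$t_{11},\dots,t_{rr}$, are positive. One has
$\langle e_{\Omega'},te_\Omega\rangle=|t|^2$, and
$\Delta^\vs(t)=\prod_jt_{jj}^{2s_j}$ is a character for every $\vs\in\R^r$. We
define homogeneous functions on $\Omega$ and $\Omega'$ by
$\Delta^\vs(te_\Omega)=\Delta^\vs(e_{\Omega'}t)=\Delta^\vs(t)$.
\item[(H2)] For every $t$ there is $g\in GL(E)$ with $t\Phi=\Phi\circ(g\times g)$,
and $\det t=\Delta^{-\vd}(t)$, $\det_\R g=\Delta^{-\vb}(t)$ for fixed
$\vb,\vd\in\R^r$.
\item[(H3)] Let $\nu_\Omega$ and $\nu_{\Omega'}$ be the invariant measures with
density $\Delta^\vd$. There are $\vm,\vm'\geq\mathbf 0$ such that, for
$\lambda\in\Omega'$ and $z\in\Omega+iF$, with positive constants,
\begin{align*}
\int_\Omega\ee^{-\langle\lambda,h\rangle}\Delta^\vs(h)\dd\nu_\Omega(h)
 &=\Gamma_\Omega(\vs)\Delta^{-\vs}(\lambda)&&(\vs\succ\tfrac12\vm),\\
\int_{\Omega'}\ee^{-\langle\lambda,z\rangle}\Delta^\vs(\lambda)\dd\nu_{\Omega'}(\lambda)
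 &=\Gamma_{\Omega'}(\vs)\Delta^{-\vs}(z)&&(\vs\succ\tfrac12\vm'),
\end{align*}
these being the exact ranges of absolute convergence.
\end{itemize}
We put $\va\coloneqq-\vb-\vd$. Then $\gamma_t\coloneqq g\times t$ is an
automorphism of $\Nc$ with Jacobian $\Delta^\va(t)$, and
$[y,h]\mapsto[\gamma_ty,th]$ is a linear biholomorphism of $D$. The measure
$\dd\nu_D=\Delta^{-\va}(h)\dd y\dd\nu_\Omega(h)$ is invariant under these maps and
under left translations.

\begin{deff}
For $p,q\in\,]0,\infty]$ and $\vs\in\R^r$, the space $L^{p,q}_\vs$ is defined by the
quasi-norm $\big\|\Delta^\vs(h)\|f_h\|_p\big\|_{L^q(\nu_\Omega)}$. The holomorphic
elements of $L^{p,q}_\vs$ and $L^{p,q}_{\vs,0}$ form the spaces $A^{p,q}_\vs$ and
$A^{p,q}_{\vs,0}$. The Bergman projectors are
\[
P_{\vs'}f(\zeta,z)=c_{\vs'}\int_Df(\zeta',z')\,
\Delta^{\vs'}\Big(\frac{z-\overline{z'}}{2i}-\Phi(\zeta,\zeta')\Big)
\Delta^{-\vs'}(\rho(\zeta',z'))\dd\nu_D(\zeta',z').
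\]
The value of the normalizing constant $c_{\vs'}$ will play no role.
\end{deff}

Give $\Omega$ and $\Omega'$ invariant Riemannian distances for which
$t^{-1}e_\Omega\mapsto e_{\Omega'}t$ is an isometry.

\begin{deff}
A family of points is a \emph{$(\delta,R)$-lattice} if the balls of radius $\delta$
about them are disjoint and those of radius $R\delta$ cover the space. Functions
$\varphi\in C_c^\infty(\Omega')$, each attached to a point $\lambda=e_{\Omega'}t$,
are called \emph{bumps at} these points if the functions $\varphi(\,\cdot\,t)$ stay
in a bounded subset of $C^\infty_c(\Omega')$. Constants in estimates for bumps
depend on them only through this bounded set.
\end{deff}

We fix a lattice $(\lambda_k)_{k\in K}$ on $\Omega'$, with
$\lambda_k=e_{\Omega'}t_k$, and bumps $\theta_k\geq0$ at $\lambda_k$ such that the
functions $\varphi_k\coloneqq\theta_k^2$ have sum $1$. We also fix real bumps
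$\tilde\varphi_k$ at $\lambda_k$ which equal $1$ on the support of $\varphi_k$.

For $h\in F$ and $\varphi\in C^\infty_c(\Omega')$, put
\[
\mu_h(\lambda)=\ee^{-\langle\lambda,h\rangle},\qquad
\varphi^\vee(z)=\frac1{(2\pi)^m}\int_{\Omega'}\varphi(\lambda)\ee^{i\langle\lambda,z\rangle}\dd\lambda,\qquad
Z(\lambda)=\int_E\ee^{-2\langle\lambda,\Phi(\zeta)\rangle}\dd\zeta,
\]
and, for $u\in\Sc'(\Nc)$,
\begin{equation}\label{psi}
\psi_\varphi(\zeta,x)=(\varphi/Z)^\vee(x+i\Phi(\zeta)),\qquad
u[\varphi]=u*\psi_\varphi .
\end{equation}
We shall see that $\psi_\varphi\in\Sc(\Nc)$ and that
$u[\varphi][\varphi']=u[\varphi\varphi']$.

\begin{deff}
Let $\Sc_{\Omega,L}$ be the inductive limit of the closed subspaces
$\{\eta\colon\eta=\eta[\varphi]\}$ of $\Sc(\Nc)$, and $\Sc'_{\Omega,L}$ the space of
its continuous antilinear functionals. For $T\in\Sc'_{\Omega,L}$, define
$T[\varphi]\in\Sc'(\Nc)$ by
$\langle T[\varphi]\,|\,\eta\rangle=\langle T\,|\,\eta[\overline\varphi]\rangle$.
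The Besov space $B^{\vs}_{p,q}$ (resp.\ $\mathring B^\vs_{p,q}$) consists of the $T$
for which $(\Delta^\vs(\lambda_k)T[\varphi_k])_k$ belongs to $\ell^q(L^p)$
(resp.\ $\ell^q_0(L^p_0)$). The \emph{weak topology} of $B^\vs_{p,q}$ is given by
the pairings
\[
\langle T\,|\,T'\rangle=\sum_k\langle T[\theta_k]\,|\,T'[\theta_k]\rangle,\qquad
T'\in\mathring B^{-\vs+(1/p-1)_+\va}_{p',q'},
\]
and the \emph{extension operator} by
\begin{equation}\label{ext}
(\Ec T)_h=\sum_kT[\varphi_k\mu_h].
\end{equation}
\end{deff}

These are the objects of~\cite{CP}, written out explicitly. There, $\psi_\varphi$
is denoted by $\mathcal F_\Nc^{-1}\varphi$, and $\Ec T([y,h])$ is defined as the
pairing of $T$ with the Cauchy--Szeg\H o kernel $\psi_{\mu_h}(y^{-1}\,\cdot\,)$. The
$k$-th term of that pairing is $T[\varphi_k\mu_h](y)$.

\begin{deff}\label{D}
Property $(D)^\vs_{p,q}$ (resp.\ $(D)^{\vs,0}_{p,q}$) holds if there are a lattice
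$(\lambda'_j)$ on $\Omega'$, bumps $\vartheta_j$ at $\lambda'_j$ with
$\sum_j\vartheta_j\geq1$, and $c_0>0$ such that
\[
\Big\|\sum_ju_j[\vartheta_j]\Big\|_p\lesssim
\Big\|\Delta^\vs(\lambda'_j)\,\ee^{c_0\langle\lambda'_j,e_\Omega\rangle}
\|u_j[\vartheta_j]\|_p\Big\|_{\ell^q}
\]
for all finite families $(u_j)$ in $\Sc'(\Nc)$ (resp.\ $\Sc(\Nc)$).
\end{deff}

The four parts of the following statement contain, in this order, Theorem~5.2,
Proposition~5.4, Theorem~5.10, and Theorem~5.25 of~\cite{CP}.

\begin{teo}[Calzi--Peloso]\label{main}
Let $p,q\in\,]0,\infty]$ and
\begin{equation}\label{hyp}
\vs\succ-\tfrac1p\va+\tfrac1{2q'}\vm'.
\end{equation}
\begin{enumerate}
\item The series~\eqref{ext} converges locally uniformly and defines a continuous
injection $\Ec\colon B^{-\vs}_{p,q}\to A^{\infty,\infty}_{\vs+\va/p}$. The maps
$T\mapsto(\Ec T)_h$ are equicontinuous on $B^{-\vs}_{p,q}$. With $(\Ec T)_0=T$, the
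map $h\mapsto(\Ec T)_h$ is weakly continuous on $\Omega\cup\{0\}$, and is continuous
with values in $\mathring B^{-\vs}_{p,q}$ if $T\in\mathring B^{-\vs}_{p,q}$.

\item Let $\widetilde A^{p,q}_\vs=\Ec(B^{-\vs}_{p,q})$ and
$\widetilde A^{p,q}_{\vs,0}=\Ec(\mathring B^{-\vs}_{p,q})$, with the transported
quasi-norm. Then $A^{p,q}_\vs\subseteq\widetilde A^{p,q}_\vs$ and
$A^{p,q}_{\vs,0}\subseteq\widetilde A^{p,q}_{\vs,0}$ continuously. Moreover, $\Ec$
maps $\Sc_{\Omega,L}$ into $A^{p,q}_{\vs,0}$ if $\vs\succ\frac1{2q}\vm$, and into
$A^{p,q}_\vs$ if $q=\infty$ and $\vs\geq\mathbf0$.

\item Let $\tilde q\in\,]0,\infty]$ and
$\vs+\vs'\succ\frac1{2q}\vm+\big(\frac1{2\tilde q}-\frac1{2q}\big)_+\vm'$. Then
$(D)^{\vs',0}_{p,\tilde q}$ implies $A^{p,q}_{\vs,0}=\widetilde A^{p,q}_{\vs,0}$, and
$(D)^{\vs'}_{p,\tilde q}$ implies $A^{p,q}_\vs=\widetilde A^{p,q}_\vs$. If
$q=\tilde q=\infty$, the latter implication holds for $\vs+\vs'\geq\mathbf0$.

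\item Let $p,q\geq1$, $\vs'\in\R^r$, and $\vs^*\coloneqq-\va-\vs-\vs'$. Suppose that
\[
\vs\succ\tfrac1{2q}\vm,\qquad\vs^*\succ\tfrac1{2q'}\vm,\qquad
\vs^*\succ-\tfrac1{p'}\va+\tfrac1{2q}\vm',\qquad
A^{p',q'}_{\vs^*,0}=\widetilde A^{p',q'}_{\vs^*,0}.
\]
Then $P_{\vs'}$ extends from $C_c(D)$ to a continuous map
$L^{p,q}_{\vs,0}\to\widetilde A^{p,q}_{\vs,0}$.
\end{enumerate}
\end{teo}

The explicit ranges of~\cite[Corollaries 5.11 and 5.27]{CP} read as follows.

\begin{cor}\label{range}
Call $(p,q,\vs)$ \emph{admissible} if~\eqref{hyp} holds and
\[
\vs\succ\tfrac1{2q}\vm+\Big(\tfrac1{2\min(p,p')}-\tfrac1{2q}\Big)_+\vm'.
\]
In this case $A^{p,q}_\vs=\widetilde A^{p,q}_\vs$ and
$A^{p,q}_{\vs,0}=\widetilde A^{p,q}_{\vs,0}$. If $p,q\geq1$ and $(p',q',\vs^*)$ is
admissible as well, then $P_{\vs'}$ is bounded on $L^{p,q}_{\vs,0}$ and on
$L^{p,q}_\vs$.
\end{cor}

\section{Convolution and Maximal Functions}\label{s2}

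This section contains all our tools. The first two lemmas are routine
consequences of homogeneity; the substance is in Lemmas~\ref{repr} and~\ref{max}.

Integration by parts shows that the entire function $\varphi^\vee$ and its
derivatives decrease rapidly on $F+i\overline\Omega$. The same holds on the
translates of this tube, because $\varphi^\vee(z+ih)=(\varphi\mu_h)^\vee(z)$. Since
$|\Phi(\zeta)|\approx|\zeta|^2$, the map $\varphi\mapsto\psi_\varphi$ takes bounded
subsets of $C^\infty_c(\Omega')$ to bounded subsets of $\Sc(\Nc)$. From
$\overline{\psi_\varphi(y^{-1})}=\psi_{\overline\varphi}(y)$ we get
$\langle u[\varphi]\,|\,\eta\rangle=\langle u\,|\,\eta[\overline\varphi]\rangle$.
Changes of variables give
\begin{equation}\label{scale}
Z=Z(e_{\Omega'})\Delta^\vb,\qquad
\psi_\varphi=\Delta^\va(t)\,\psi_{\varphi(\cdot\,t)}\circ\gamma_t,\qquad
(u\circ\gamma_t)[\varphi]=u[\varphi(\,\cdot\,t)]\circ\gamma_t.
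\end{equation}

\begin{lem}\label{bump}
Let $\varphi$ be a bump at $\lambda$, and let $\lambda'$ be at bounded distance from
$\lambda$. Then, uniformly in $h\in\overline\Omega$:
\begin{enumerate}
\item $\Delta^\vs(\lambda)\approx\Delta^\vs(\lambda')$,
$\langle\lambda,h\rangle\approx\langle\lambda',h\rangle$, and $\varphi$ is a bump at
$\lambda'$;
\item $\Delta^{-\vs}(\lambda)\Delta^\vs\varphi$ and
$\ee^{c\langle\lambda,h\rangle}\mu_h\varphi$ are bumps at $\lambda$;
\item $\|\psi_\varphi\|_p\lesssim\Delta^{\va/p'}(\lambda)$ for $p\geq1$.
\end{enumerate}
\end{lem}

\begin{proof}
By invariance and~\eqref{scale} we may take $\lambda=e_{\Omega'}$. On a compact
subset of $\Omega'$ we have $\langle\,\cdot\,,h\rangle\approx|h|$, so that the
derivatives of order $j$ of $\mu_h$ are $O(|h|^j\ee^{-c|h|})$ there. All the
assertions follow by compactness.
\end{proof}

By comparison of volumes, a ball of given radius contains a bounded number of
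points of a $(\delta,R)$-lattice, the bound depending only on the radius and on
$\delta$. In particular, the support of a bump meets a bounded number of the
supports of a family of bumps attached to a lattice. We refer to this as
\emph{bounded overlap}.

\begin{lem}\label{gamma}
Let $q\in\,]0,\infty]$ and $c>0$. Then
\begin{align*}
\big\|\Delta^\vs\,\ee^{-c\langle\lambda,\,\cdot\,\rangle}\big\|_{L^q(\nu_\Omega)}
 &\lesssim\Delta^{-\vs}(\lambda)&&\text{if }\vs\succ\tfrac1{2q}\vm,\\
\big\|\Delta^\vs(\lambda_k)\,\ee^{-c\langle\lambda_k,h\rangle}\big\|_{\ell^q}
 &\lesssim\Delta^{-\vs}(h)&&\text{if }\vs\succ\tfrac1{2q}\vm',
\end{align*}
and the function and the sequence belong to $L^q_0$ and $\ell^q_0$. If $q=\infty$,
both estimates hold for $\vs\geq\mathbf0$.
\end{lem}

\begin{proof}
For $q<\infty$, use (H3), after comparing the sum with an integral by
Lemma~\ref{bump}(1). For $q=\infty$, invariance and (H1) reduce the matter to the
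function $\prod_jt_{jj}^{2s_j}\ee^{-c|t|^2}$ on $T_+$. It is bounded for
$\vs\geq\mathbf0$ and belongs to $C_0(T_+)$ for $\vs\succ\mathbf0$.
\end{proof}

The next lemma takes the place of Fourier analysis on $\Nc$. After a Fourier
transform in $x$, it amounts to the classical reproducing property of the Fock
space.

\begin{lem}\label{repr}
Let $f\in\Hol(D)$ be bounded on $\rho^{-1}(Q)$ for every compact
$Q\subseteq\Omega$. Then, for $h,h'\in\Omega$ and $\varphi\in C^\infty_c(\Omega')$,
\[
f_h[\varphi](\zeta,x)=\int_Ff_{h'}(\zeta,x-x')\,\varphi^\vee(x'+i(h-h'))\dd x'.
\]
Thus $f_h[\varphi]$ is obtained by applying to $f_h$ the Euclidean Fourier
multiplier $\varphi$ in the variable $x$, and
\begin{equation}\label{height}
f_h[\varphi]=f_{h'}[\varphi\mu_{h-h'}].
\end{equation}
\end{lem}

\begin{proof}
After a left translation we may take $(\zeta,x)=(0,0)$. With
$\kappa=(\varphi/Z)^\vee$,
\[
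f_h[\varphi](0,0)=\int_E\int_Ff(-\zeta,-x+i\Phi(\zeta)+ih)\,
\kappa(x+i\Phi(\zeta))\dd x\dd\zeta.
\]
The rotations $\zeta\mapsto\ee^{i\alpha}\zeta$ preserve $\Phi(\zeta)$ and
$\dd\zeta$, and $D$ contains the points $(w\zeta,-x+i\Phi(\zeta)+ih)$ for
$|w|\leq1$. By the mean value property, we may therefore replace the first argument
of $f$ by $0$. Next, move $x$ to $x+i(\Phi(\zeta)+h-h')$. The imaginary part of the
second argument of $f$ runs through a segment in $\Omega$, so that Cauchy's theorem
gives
\[
f_h[\varphi](0,0)=\int_Ff(0,-x+ih')\int_E\kappa\big(x+i(h-h')+2i\Phi(\zeta)\big)
\dd\zeta\dd x.
\]
By the definition of $Z$, the inner integral is $\varphi^\vee(x+i(h-h'))$. All the
integrals converge absolutely by the rapid decrease of $\kappa$.
\end{proof}

The bounded holomorphic function $f(\zeta,z)=(\varphi'/Z)^\vee(z-ie_\Omega)$ has
$f_{e_\Omega}=\psi_{\varphi'}$. The lemma therefore gives
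$\psi_{\varphi'}*\psi_\varphi=\psi_{\varphi\varphi'}$, so that
\begin{equation}\label{mult}
T[\varphi][\varphi']=T[\varphi\varphi']
\end{equation}
for $T$ in $\Sc'(\Nc)$ or in $\Sc'_{\Omega,L}$. Taking $\varphi'=1$ on the support of
$\varphi$, we see that $T[\varphi]$ is a smooth function of polynomial growth.
Conversely, \emph{every linear map $\varphi\mapsto T[\varphi]\in\Sc'(\Nc)$
satisfying~\eqref{mult} comes from a unique $T\in\Sc'_{\Omega,L}$}. Indeed, put
$\langle T\,|\,\eta\rangle=\langle T[\varphi]\,|\,\eta\rangle$ when
$\eta=\eta[\overline\varphi]$; two choices $\varphi,\varphi'$ both give the value
$\langle T[\varphi\varphi']\,|\,\eta\rangle$.

From now on $\ell=\min(1,p,q)$ and $\omega(y)=(1+|y|)^{-N}$, where $|y|$ is the
Euclidean norm and $N\ell>2n+m$. Then $\omega^\ell\in L^1\cap L^\infty$ and
$\omega(y)\omega(y')\lesssim\omega(yy')$. Define
\[
u^*(y)=\sup_{y'\in\Nc}|u(y')|\,\omega(y'^{-1}y),\qquad\text{so that}\qquad
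|u*\psi|\leq\|\psi/\omega\|_1\,u^*.
\]

\begin{lem}\label{max}
Fix $\varphi\in C^\infty_c(\Omega')$. If $u\in\Sc'(\Nc)$ and $u=u[\varphi]$, and if
$f\in\Hol(D)$, then
\[
\|u\|_\infty+\|u^*\|_p\lesssim\|u\|_p,\qquad
\|f_{e_\Omega}\|_\infty+\|f_{e_\Omega}^*\|_p\lesssim
\big\|\,\|f_h\|_p\big\|_{L^q(B(e_\Omega,1),\nu_\Omega)}.
\]
\end{lem}

The maximal function is Peetre's~\cite{Pe}. The absorption argument below is
standard on $\R^m$; cf.~\cite{ST}.

\begin{proof}
The inequality for $\omega$ shows that, for any $v\geq0$ and $\alpha>0$,
\begin{equation}\label{dom}
|u|^\alpha\lesssim v*\omega^\alpha\quad\text{implies}\quad
(u^*)^\alpha\lesssim v*\omega^\alpha.
\end{equation}
When $\alpha=\ell$, the inequalities of H\"older and Young then give
$\|u\|_\infty+\|u^*\|_p\lesssim\|v\|_{p/\ell}^{1/\ell}$.

Let $u=u[\varphi]\in L^p$. Then $|u|\lesssim|u|*\omega$, and hence
\[
u^*\lesssim|u|*\omega\leq(u^*)^{1-\ell}\,(|u|^\ell*\omega^\ell).
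\]
If $u^*$ is finite, this gives $(u^*)^\ell\lesssim|u|^\ell*\omega^\ell$ and the first
estimate. To see that it is finite, run the argument first with $N$ larger than the
order of growth of $u$; this shows that $u$ is bounded.

For the second estimate, the sub-mean value property of $|f|^\ell$ at
$[0,e_\Omega]$, followed by a left translation, gives
\begin{equation}\label{submean}
|f_{e_\Omega}|^\ell\lesssim v*\omega^\ell,\qquad
v=\int_{B(e_\Omega,1)}|f_h|^\ell\dd\nu_\Omega(h).
\end{equation}
Apply~\eqref{dom}, and bound $\|v\|_{p/\ell}$ by the inequalities of Minkowski and
H\"older.
\end{proof}

\begin{cor}
Let $\varphi,\varphi'$ be bumps at $\lambda=e_{\Omega'}t$, and put
$h=t^{-1}e_\Omega$. For $T\in\Sc'_{\Omega,L}$ and $f\in A^{p,q}_\vs$,
\begin{gather}
\|T[\varphi\varphi']\|_p+\Delta^{-\va/p}(\lambda)\|T[\varphi\varphi']\|_\infty
 \lesssim\|T[\varphi]\|_p,\label{mT}\\
\Delta^\vs(h)\big(\|f_h[\varphi]\|_p+\Delta^{\va/p}(h)\|f_h\|_\infty\big)
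 \lesssim\big\|f\,\chi_{\rho^{-1}(B(h,1))}\big\|_{L^{p,q}_\vs}.\label{mf}
\end{gather}
\end{cor}

\begin{proof}
By~\eqref{scale} we may assume that $t$ is the identity. Then $u=T[\varphi]$
satisfies $u=u[\varphi_0]$ for a fixed $\varphi_0$, while
$|u[\varphi']|\lesssim u^*$ and $|f_{e_\Omega}[\varphi]|\lesssim f_{e_\Omega}^*$.
Apply Lemma~\ref{max}.
\end{proof}

By~\eqref{mT} and bounded overlap,
$\|T[\varphi]\|_p\lesssim\sum_{k\colon\varphi\varphi_k\neq0}\|T[\varphi_k]\|_p$ for
every bump $\varphi$. In particular, the Besov spaces do not depend on the partition
of unity.

\begin{lem}\label{dense}
The space $B^\vs_{p,q}$ is complete, and $\Sc_{\Omega,L}$ is dense in its closed
subspace $\mathring B^\vs_{p,q}$.
\end{lem}

\begin{proof}
If $(T_j)$ is a Cauchy sequence, then $T_j[\varphi]$ converges uniformly for every
$\varphi$, by~\eqref{mT}. The limits satisfy~\eqref{mult} and define some $T$, and
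$T_j\to T$ in $B^\vs_{p,q}$ by Fatou's lemma.

Let $T\in\mathring B^\vs_{p,q}$, and let $K'\subseteq K$ be finite. The $k$-th piece
of $T-\sum_{k'\in K'}T[\varphi_{k'}]$ has quasi-norm $\lesssim\|T[\varphi_k]\|_p$,
and vanishes when $K'$ is large. So it suffices to approximate
$u=T[\varphi_k]\in L^p_0$. If $\chi_j$ is the characteristic function of
$\{|y|\leq j\}$, then $(\chi_ju)[\tilde\varphi_k]\in\Sc_{\Omega,L}$. The pieces
$((1-\chi_j)u)[\tilde\varphi_k\varphi_{k'}]$ of the error vanish outside a fixed
finite set of $k'$. They are $\lesssim u^*\in L^p$ and tend to $0$ pointwise
(uniformly, if $p=\infty$), hence in $L^p$.
\end{proof}

\section{Boundary Values}\label{s3}

We now prove the first three parts of Theorem~\ref{main}. Throughout,
\eqref{hyp} is in force, and for $T\in\Sc'_{\Omega,L}$ we write
$\beta_k=\Delta^{-\vs}(\lambda_k)\|T[\varphi_k]\|_p$.

\begin{proof}[Proof of Theorem~\ref{main}\,(1)]
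Write $\varphi_k\mu_h=\varphi_k\cdot\tilde\varphi_k\mu_h$. By Lemma~\ref{bump}
and~\eqref{mT}, for $h\in\overline\Omega$,
\begin{equation}\label{decay}
\|T[\varphi_k\mu_h]\|_p+\Delta^{-\va/p}(\lambda_k)\|T[\varphi_k\mu_h]\|_\infty
\lesssim\ee^{-c\langle\lambda_k,h\rangle}\|T[\varphi_k]\|_p.
\end{equation}
H\"older's inequality, Lemma~\ref{gamma}, and~\eqref{hyp} give
\begin{equation}\label{sum}
\sum_k\|T[\varphi_k\mu_h]\|_\infty\lesssim
\sum_k\Delta^{\vs+\va/p}(\lambda_k)\,\ee^{-c\langle\lambda_k,h\rangle}\beta_k
\lesssim\Delta^{-\vs-\va/p}(h)\,\|\beta\|_{\ell^q},
\end{equation}
with convergence locally uniform in $h\in\Omega$. The function
$[y,h]\mapsto\psi_{\tilde\varphi_k\mu_h}(y)$ is
$(\zeta,z)\mapsto(\tilde\varphi_k/Z)^\vee(z)$, which is holomorphic. Each term
$T[\varphi_k]*\psi_{\tilde\varphi_k\mu_h}$ of~\eqref{ext} is a superposition of its
left translates, and so is holomorphic too. Thus
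$\Ec T\in A^{\infty,\infty}_{\vs+\va/p}$.

Convolving term by term gives $(\Ec T)_h[\varphi]=T[\varphi\mu_h]$. Hence $\Ec$ is
injective, and equicontinuity follows from~\eqref{decay}. For fixed $k$ and bounded
$h,h'$, the functions $\tilde\varphi_k(\mu_h-\mu_{h'})/|h-h'|$ are bumps.
By~\eqref{mT}, the map $h\mapsto T[\varphi_k\mu_h]$ is therefore continuous from
$\overline\Omega$ to $L^p\cap L^\infty$. Together with~\eqref{decay}, this proves the
continuity for $T\in\mathring B^{-\vs}_{p,q}$. The same estimates hold with
$\theta_k$ in place of $\varphi_k$. So the terms of $\langle(\Ec T)_h\,|\,T'\rangle$
are continuous in $h$, and are dominated by a multiple of the summable sequence
$\Delta^{(1/p-1)_+\va}(\lambda_k)\|T[\theta_k]\|_p\|T'[\theta_k]\|_{p'}$. This proves
weak continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,(2)]
\textsc{Step I.} Let $f\in A^{p,q}_\vs$ and $h_k=t_k^{-1}e_\Omega$, and let
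$\alpha_k$ be the right-hand side of~\eqref{mf} for $h=h_k$. By bounded overlap,
$\|\alpha\|_{\ell^q}\lesssim\|f\|_{L^{p,q}_\vs}$. By~\eqref{mf},
$\|f_h\|_\infty\lesssim\Delta^{-\vs-\va/p}(h)$, so that Lemma~\ref{repr} applies to
$f$. We define the boundary value $T$ of $f$ by
\[
T[\varphi]=f_h[\varphi\mu_{-h}].
\]
This does not depend on $h$, by~\eqref{height}, and it satisfies~\eqref{mult}. Since
$\mu_{-h_k}(\,\cdot\,t_k)=\mu_{-e_\Omega}$, the function $\varphi_k\mu_{-h_k}$ is a
bump at $\lambda_k$. Taking $h=h_k$ and using~\eqref{mf}, we get
$\beta_k\lesssim\alpha_k$. Hence
$\|T\|_{B^{-\vs}_{p,q}}\lesssim\|f\|_{L^{p,q}_\vs}$.

Suppose that $f\in A^{p,q}_{\vs,0}$. Approximating $f$ by elements of $C_c(D)$, we
see that $\alpha\in\ell^q_0$ and that the function $v*\omega^\ell$
in~\eqref{submean} belongs to $C_0(\Nc)$. By homogeneity, every $f_h$ is in
$C_0(\Nc)$, and therefore so is every $T[\varphi_k]$. Thus
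$T\in\mathring B^{-\vs}_{p,q}$.

\textsc{Step II.} We show that $\Ec T=f$, that is,
\begin{equation}\label{LP}
\sum_kf_h[\varphi_k]=f_h.
\end{equation}
We use the classical device of a holomorphic cut-off. Choose a basis
$\xi_1,\dots,\xi_m$ of $F'$ in $\Omega'$, and for $\eps>0$ put
\[
g(\zeta,z)=f(\zeta,z)\prod_{j=1}^m(1-i\eps\langle\xi_j,z\rangle)^{-2}.
\]
Then $|g|\leq|f|$ and
$|g_h(\zeta,x)|\lesssim\Delta^{-\vs-\va/p}(h)\prod_j(1+\eps^2\langle\xi_j,x\rangle^2)^{-1}$.
Fix $\zeta$. By Cauchy's theorem, the Fourier transform of $g_h(\zeta,\,\cdot\,)$ has
the form $\mu_hG$, with $G$ independent of $h$, and
\[
|G(\lambda)|\leq C_\eps\,\ee^{\langle\lambda,h\rangle}\Delta^{-\vs-\va/p}(h)
\qquad(\lambda\in F',\ h\in\Omega).
\]
If $\lambda\notin\overline{\Omega'}$, letting $h\to\infty$ along a ray on which
$\langle\lambda,h\rangle<0$ gives $G(\lambda)=0$. So
$\mu_hG=\mu_{h/2}\cdot\mu_{h/2}G$ is integrable and carried by $\Omega'$. Fourier
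inversion and Lemma~\ref{repr} now give~\eqref{LP} for $g$.

As $\eps\to0$, we have $g_h\to f_h$ and $g_h[\varphi_k]\to f_h[\varphi_k]$ pointwise.
By~\eqref{height}, Lemma~\ref{bump}, and~\eqref{mf},
\[
|g_h[\varphi_k]|=|g_{h_k}[\varphi_k\mu_{-h_k}\mu_h]|
\lesssim\ee^{-c\langle\lambda_k,h\rangle}\|f_{h_k}\|_\infty
\lesssim\Delta^{\vs+\va/p}(\lambda_k)\,\ee^{-c\langle\lambda_k,h\rangle}\alpha_k,
\]
uniformly in $\eps$. This is summable, as in~\eqref{sum}, and~\eqref{LP} follows by
dominated convergence.

\textsc{Step III.} If $\eta=\eta[\varphi]\in\Sc(\Nc)$, then, with constants depending
on $\varphi$,
\begin{equation}\label{test}
|(\Ec\eta)_h|=|\eta[\varphi\mu_h]|\lesssim\ee^{-c\langle e_{\Omega'},h\rangle}\eta^*
\lesssim\|\eta/\omega\|_\infty\,\ee^{-c\langle e_{\Omega'},h\rangle}\omega.
\end{equation}
Since $\omega\in L^p_0$, the last assertions follow from Lemma~\ref{gamma}.
\end{proof}

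The next argument is modelled on that of~\cite[Theorem 4.11]{BBGR} for tube domains.

\begin{proof}[Proof of Theorem~\ref{main}\,(3)]
Take $T\in B^{-\vs}_{p,q}$ if $(D)^{\vs'}_{p,\tilde q}$ holds, and
$T\in\Sc_{\Omega,L}$ if only $(D)^{\vs',0}_{p,\tilde q}$ holds.

\textsc{Step I.} We rescale the decoupling inequality to the height $h$. With the
notation of Definition~\ref{D}, put $\lambda^t_j=\lambda'_jt^{-1}$ and
$\vartheta^t_j=\vartheta_j(\,\cdot\,t)$. By~\eqref{scale}, uniformly in $t\in T_+$,
\[
\Big\|\sum_ju_j[\vartheta^t_j]\Big\|_p\lesssim\Delta^{\vs'}(t)
\Big\|\Delta^{\vs'}(\lambda^t_j)\,\ee^{c_0\langle\lambda^t_j,te_\Omega\rangle}
\|u_j[\vartheta^t_j]\|_p\Big\|_{\ell^{\tilde q}}.
\]
Let $\Theta=\sum_j\vartheta^t_j\geq1$, and let $\chi$ be the sum of finitely many
$\varphi_k$. Take $u_j=T[\chi\mu_h/\Theta]$ if $\chi\vartheta^t_j\neq0$, and $u_j=0$
otherwise. Then $\sum_ju_j[\vartheta^t_j]=T[\chi\mu_h]$ is a partial sum
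of~\eqref{ext}. By bounded overlap, $\vartheta^t_j/\Theta$ is a bump at
$\lambda^t_j$, uniformly in $t$. Lemma~\ref{bump} and~\eqref{mT} thus give
\[
\|u_j[\vartheta^t_j]\|_p\lesssim\ee^{-c_1\langle\lambda^t_j,h\rangle}
\sum_{k\colon\varphi_k\vartheta^t_j\neq0}\|T[\varphi_k]\|_p,
\]
with $c_1>0$ independent of $t$. Choose $t$ so that $c_0\,te_\Omega=c_1h/2$. Bounded
overlap, Lemma~\ref{bump}(1), and Fatou's lemma yield
\begin{equation}\label{dec}
\Delta^\vs(h)\|(\Ec T)_h\|_p\lesssim\Delta^{\vs+\vs'}(h)
\big\|\Delta^{\vs+\vs'}(\lambda_k)\,\ee^{-2c\langle\lambda_k,h\rangle}\beta_k
\big\|_{\ell^{\tilde q}}.
\end{equation}

\textsc{Step II.} Let $1/\hat q=(1/\tilde q-1/q)_+$, and write
$\vs+\vs'=\vs_1+\vs_2$ with $\vs_1\succ\frac1{2q}\vm$ and
$\vs_2\succ\frac1{2\hat q}\vm'$. In the endpoint case $q=\tilde q=\infty$, take
$\vs_1\geq\mathbf0$ and $\vs_2=\mathbf0$. By Lemma~\ref{gamma}, the sequence
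$\Delta^{\vs_2}(h)\Delta^{\vs_2}(\lambda_k)\ee^{-c\langle\lambda_k,h\rangle}$ is
bounded in $\ell^{\hat q}$, uniformly in $h$. So~\eqref{dec} and H\"older's
inequality give
\[
\Delta^\vs(h)\|(\Ec T)_h\|_p\lesssim
\big\|\Delta^{\vs_1}(h)\Delta^{\vs_1}(\lambda_k)\,
\ee^{-c\langle\lambda_k,h\rangle}\beta_k\big\|_{\ell^q}.
\]
Take the quasi-norm in $L^q(\nu_\Omega)$, exchange it with that of $\ell^q$, and use
Lemma~\ref{gamma} again. We obtain
$\|\Ec T\|_{L^{p,q}_\vs}\lesssim\|\beta\|_{\ell^q}=\|T\|_{B^{-\vs}_{p,q}}$. In view of
part~(2), this settles the case of $(D)^{\vs'}_{p,\tilde q}$.

For $T\in\Sc_{\Omega,L}$, the right-hand side of~\eqref{dec} has finitely many terms,
and belongs to $L^q_0(\nu_\Omega)$ when $\vs+\vs'\succ\frac1{2q}\vm$. Together
with~\eqref{test}, this shows that $\Ec T\in A^{p,q}_{\vs,0}$. By Lemma~\ref{dense},
part~(1), and Fatou's lemma, $\Ec$ then maps $\mathring B^{-\vs}_{p,q}$ continuously
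into $A^{p,q}_{\vs,0}$. Part~(2) gives the opposite inclusion.
\end{proof}

\section{Bergman Projectors}\label{s4}

In this section we prove the last part of the theorem, and then the corollary. The
use of duality goes back to~\cite[Proposition 4.28]{BBGR}. Since the boundary value
of $P_{\vs'}f$ can be written down explicitly, only the duality of Lebesgue spaces is
needed.

\begin{proof}[Proof of Theorem~\ref{main}\,(4)]
Let $f$ be bounded, measurable, and compactly supported in $D$, and put
$\vv=\vs+\vs^*=-\va-\vs'$.

\textsc{Step I.} Adding~\eqref{hyp} to the third hypothesis gives
$-\vs'\succ\frac12\vm'$. Also, $\Delta^\vv/Z$ is a multiple of $\Delta^{\vd-\vs'}$.
Hence~\eqref{psi} makes sense for $\varphi=\Delta^\vv\mu_{h+h'}$. By (H3), the
holomorphic kernel of $P_{\vs'}$ at the points $[y,h]$ and $[y',h']$ is
\[
\Delta^{\vs'}\big(\tfrac12(h+h'+\Phi(\zeta)-ix)\big)
=C\,\psi_{\Delta^\vv\mu_{h+h'}}(\zeta,x),\qquad(\zeta,x)=y'^{-1}y.
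\]
Insert $\sum_k\varphi_k=1$ in the integral which defines the right-hand side. By
dominated convergence, $P_{\vs'}f=Cc_{\vs'}\,\Ec T$, where $T$ is defined by
\[
T[\varphi]=\int_\Omega f_h[\varphi\Delta^\vv\mu_h]\,\Delta^\vv(h)\dd\nu_\Omega(h);
\]
note that~\eqref{mult} holds. Each $T[\varphi_k]$ is a Schwartz function. By Young's
inequality and Lemma~\ref{bump}, with constants depending on $f$,
\[
\Delta^{-\vs}(\lambda_k)\|T[\varphi_k]\|_p\lesssim
\Delta^{\vs^*+\va/p'}(\lambda_k)\,\ee^{-c\langle\lambda_k,e_\Omega\rangle}.
\]
So $T\in\mathring B^{-\vs}_{p,q}$, by Lemma~\ref{gamma}.

\textsc{Step II.} Let $(g_k)$ be a finite family in $C^\infty_c(\Nc)$ with
$\big\|\Delta^\vs(\lambda_k)\|g_k\|_{p'}\big\|_{\ell^{q'}}\leq1$, and put
$\eta=\sum_kg_k[\varphi_k\Delta^\vv]\in\Sc_{\Omega,L}$. By Young's inequality,
Lemma~\ref{bump}, and bounded overlap, $\|\eta\|_{B^{-\vs^*}_{p',q'}}\lesssim1$. The
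last hypothesis then gives $\|\Ec\eta\|_{L^{p',q'}_{\vs^*}}\lesssim1$. Since
$(\Ec\eta)_h=\sum_kg_k[\varphi_k\Delta^\vv\mu_h]$, H\"older's inequality yields
\[
\Big|\sum_k\langle T[\varphi_k]\,|\,g_k\rangle\Big|
=\Big|\int_\Omega\langle f_h\,|\,(\Ec\eta)_h\rangle\,
\Delta^{\vs+\vs^*}(h)\dd\nu_\Omega(h)\Big|\lesssim\|f\|_{L^{p,q}_\vs}.
\]
The supremum of the left-hand side over $(g_k)$ is $\|T\|_{B^{-\vs}_{p,q}}$. Hence
\begin{equation}\label{proj}
\|P_{\vs'}f\|_{\widetilde A^{p,q}_\vs}\lesssim\|f\|_{L^{p,q}_\vs}.
\end{equation}
Since $\widetilde A^{p,q}_{\vs,0}$ is complete by Lemma~\ref{dense}, the assertion
follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{range}]
We check $(D)^{\mathbf0}_{p,\min(p,p')}$ for the bumps $\varphi_k$, by the
interpolation argument of~\cite[Lemma 4.8]{BBGR}. For $p\leq1$ it follows from the
subadditivity of $\|\cdot\|_p^p$. For $p\geq1$, consider the map
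$(v_k)\mapsto\sum_kv_k[\tilde\varphi_k]$. Since
$\|\psi_{\tilde\varphi_k}\|_1\lesssim1$, it is bounded from $\ell^1(L^1)$ to $L^1$ and
from $\ell^1(L^\infty)$ to $L^\infty$. It is bounded from $\ell^2(L^2)$ to $L^2$ by
bounded overlap, because two terms are orthogonal when
$\tilde\varphi_k\tilde\varphi_{k'}=0$, by~\eqref{mult}. By the Riesz--Thorin theorem
for mixed norms~\cite{BP}, it is bounded from $\ell^{\min(p,p')}(L^p)$ to $L^p$. Now
take $v_k=u_k[\varphi_k]$.

Theorem~\ref{main} then gives everything but the boundedness on the whole of
$L^{p,q}_\vs$. By~\eqref{proj} and part~(1), we have
$|P_{\vs'}f(w)|\leq C_w\|f\|_{L^{p,q}_\vs}$ for $w\in D$ and for bounded, compactly
supported $f$. Adjusting the argument of $f$ and using monotone convergence, we see
that the integral $P_{\vs'}f(w)$ converges absolutely for every $f\in L^{p,q}_\vs$.
It remains to truncate $f$ and to apply~\eqref{proj} and Fatou's lemma.
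\end{proof}

\section{Sampling}\label{s5}

This section is independent of the preceding three, and the symbols $K$ and $h_k$ get
a new meaning. We give $D$ the Bergman distance, write $\|\cdot\|$ for the quasi-norm
of $L^{p,q}_\vs$, and keep $\ell=\min(1,p,q)$. A $(\delta,R)$-lattice
$(w_{j,k})_{j\in J,k\in K}$ on $D$ is also required to satisfy $\rho(w_{j,k})=h_k$,
where $(h_k)$ is a $(\delta,R)$-lattice on $\Omega$. Put
$\ell^{p,q}=\ell^q(K;\ell^p(J))$, $\sigma=(2n+m)/p+m/q$, and
\[
(S_+f)_{j,k}=\Delta^{\vs+\va/p}(h_k)\max_{\overline B(w_{j,k},R\delta)}|f|,\qquad
(S_-f)_{j,k}=\Delta^{\vs+\va/p}(h_k)\min_{\overline B(w_{j,k},R\delta)}|f|.
\]

\begin{teo}[Calzi--Peloso]\label{samp}
Let $p,q\in\,]0,\infty]$, $\vs\in\R^r$, $\delta_+>0$, and $R_0>1$. There is
$\delta_->0$ such that the following holds for either sign, uniformly over the
$(\delta,R)$-lattices with $\delta\leq\delta_\pm$ and $R\leq R_0$. Let $f\in\Hol(D)$,
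and for the minus sign let $f\in A^{\infty,\infty}_{\vs+\va/p}$. Then
\[
\|f\|\approx\delta^\sigma\|S_\pm f\|_{\ell^{p,q}},
\]
infinite values being allowed, and $f\in A^{p,q}_{\vs,0}$ if and only if
$S_\pm f\in\ell^{p,q}_0$.
\end{teo}

This contains both theorems of~\cite[Section 3.3]{CP}. Absorbing a small oscillation
is a standard idea~\cite{CR,FG}; the difficulty is to know beforehand that $\|f\|$ is
finite. In~\cite{CP} this is obtained from holomorphic cut-offs, the monotonicity of
$\|f_h\|_p$, and an iteration in $h$. We iterate a pointwise inequality instead.

\begin{proof}
\textsc{Step I.} For $w=[y,te_\Omega]$, consider the box
$Q(w,\tau)=\{[y\gamma_t(v),h]\colon|v|<\tau,\ h\in B(te_\Omega,\tau)\}$. By
invariance and compactness, $Q(w,\tau/C)\subseteq B(w,\tau)\subseteq Q(w,C\tau)$ for
bounded $\tau$. The sections of $Q(w,\tau)$ have measure
$\approx\tau^{2n+m}\Delta^\va(t)$, and its projection to $\Omega$ has measure
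$\approx\tau^m$. The boxes $Q(w_{j,k},\delta/C)$ are disjoint, and so are their
projections for distinct $k$. If $\delta\leq\tau\leq\theta\delta$, the boxes
$Q(w_{j,k},C\tau)$ and the balls $B(h_k,C\tau)$ have bounded overlap. Hence, for
$c_{j,k}\geq0$, with constants depending on $\theta$ and $\delta_+$,
\begin{equation}\label{step}
\Big\|\sum_{j,k}c_{j,k}\chi_{B(w_{j,k},\tau)}\Big\|\approx
\delta^\sigma\big\|\Delta^{\vs+\va/p}(h_k)c_{j,k}\big\|_{\ell^{p,q}}.
\end{equation}
Next, for every measurable $u$ and every $\tau>0$,
\begin{equation}\label{avg}
\Big\|\Big(\int_{B(\,\cdot\,,\tau)}|u|^\ell\dd\nu_D\Big)^{1/\ell}\Big\|
\leq C_\tau\|u\|.
\end{equation}
Indeed, at $[y,te_\Omega]$ the integral is
$\lesssim\int_{B(te_\Omega,C\tau)}\int_{|v|<C\tau}|u_h(y\gamma_t(v))|^\ell\dd v\dd\nu_\Omega(h)$.
Its norm in $L^{p/\ell}(\Nc)$ is therefore
$\lesssim\int_{B(te_\Omega,C\tau)}\|u_h\|_p^\ell\dd\nu_\Omega(h)$. Integration over
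balls of fixed radius is bounded on $L^{q/\ell}(\nu_\Omega)$, and $\Delta^\vs$ is
essentially constant on such balls, whence~\eqref{avg}.

\textsc{Step II.} Put $M_\tau u(w)=\sup_{B(w,\tau)}|u|$ and $M_0u=|u|$, so that
$M_\tau M_{\tau'}=M_{\tau+\tau'}$. For holomorphic $f$ and arbitrary $u$,
\[
(M_\tau f)^\ell\lesssim\int_{B(\,\cdot\,,\tau+1)}|f|^\ell\dd\nu_D,\qquad
(M_2u)^\ell\lesssim\int_{B(\,\cdot\,,3)}(M_1u)^\ell\dd\nu_D.
\]
The first is the sub-mean value property, and the second holds because
$M_1u\geq|u(w)|$ on $B(w,1)$. By~\eqref{avg} and induction,
\begin{equation}\label{M}
\|M_\tau f\|\leq C_\tau\|f\|,\qquad\|M_iu\|\leq C_0^i\|M_1u\|\quad(i=0,1,2,\dots).
\end{equation}
Let $c_{j,k}$ be the maximum of $|f|$ on $\overline B(w_{j,k},R\delta)$. The step
function in~\eqref{step} dominates $|f|$ for $\tau=R\delta$, and is dominated by
$M_{(R_0+1)\delta_+}f$ for $\tau=\delta$. This proves the equivalence for $S_+$, and
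also $\delta^\sigma\|S_-f\|_{\ell^{p,q}}\lesssim\|f\|$.

\textsc{Step III.} Let $S_-f\in\ell^{p,q}$, and let $u$ be the step function formed
with the minima of $|f|$ and $\tau=R\delta$. If $4R_0\delta\leq1$, Cauchy's estimates
and homogeneity give
\begin{equation}\label{osc}
|f|\leq u+C_1\delta\,M_1f.
\end{equation}
By iteration, $|f|\leq\sum_{i<I}(C_1\delta)^iM_iu+(C_1\delta)^IM_If$. The function
$\log(\Delta^{\vs+\va/p}\circ\rho)$ has an invariant differential, so it is Lipschitz.
As $f\in A^{\infty,\infty}_{\vs+\va/p}$, we get $M_If(w)\leq C_{f,w}C_2^I$, with $C_2$
independent of $f$. For small $\delta$ the remainder thus tends to $0$, and
\begin{equation}\label{series}
|f|\leq\sum_{i\geq0}(C_1\delta)^iM_iu.
\end{equation}
By~\eqref{step} with $\tau=R\delta+1$, we have $\|M_1u\|<\infty$. By~\eqref{M}, the
series converges in $L^{p,q}_\vs$ when $C_0C_1\delta<1$, so that $\|f\|<\infty$.
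Now~\eqref{osc} and~\eqref{M} give
$\|f\|^\ell\leq\|u\|^\ell+(C\delta)^\ell\|f\|^\ell$. For small $\delta$ we conclude
that $\|f\|\lesssim\|u\|\approx\delta^\sigma\|S_-f\|_{\ell^{p,q}}$.

\textsc{Step IV.} Say that a function vanishes at infinity if its quasi-norm outside a
large compact set is arbitrarily small. For continuous functions this means membership
in $L^{p,q}_{\vs,0}$. For the step functions in~\eqref{step}, it means that the
weighted coefficients are in $\ell^{p,q}_0$. If $f$ vanishes at infinity, then so does
$M_\tau f$, by~\eqref{avg} applied to the tails of $f$; hence
$S_\pm f\in\ell^{p,q}_0$. Conversely, if $S_+f\in\ell^{p,q}_0$, then $|f|$ is dominated
by a step function which vanishes at infinity. If $S_-f\in\ell^{p,q}_0$, the same is
true of each term of the convergent series~\eqref{series}.
\end{proof}

\section{Notes and Further Results}

\subsection*{6.1}
Part~(4) of Theorem~\ref{main} is slightly more precise than~\cite[Theorem 5.25]{CP},
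where the target is $\widetilde A^{p,q}_\vs$. As a result, \cite[Corollary 5.26]{CP}
follows at once, without the necessary conditions for decoupling which are used there.
We obtain no new information on the range in which $(D)^\vs_{p,q}$ holds.

\subsection*{6.2}
Kor\'anyi's lemma was not needed above, but it too has a short proof. For
$w=(\zeta,z)$ and $w'=(\zeta',z')$ in $D$, and $\vs\in\C^r$, let
$B^\vs_{w'}(w)=\Delta^\vs\big(\frac{z-\overline{z'}}{2i}-\Phi(\zeta,\zeta')\big)$, where
$\Delta^\vs$ is the zero-free holomorphic extension to $\Omega+iF$. The lemma states
that
\[
\big|B^\vs_{w'}(w_1)/B^\vs_{w'}(w_2)-1\big|\lesssim d(w_1,w_2),
\]
uniformly in $w'$, when the Bergman distance $d(w_1,w_2)$ is bounded.
In~\cite[Theorem 2.47]{CP} it is deduced from~\cite{BIN} by induction on the rank.

Suppose first that $\Delta^\vs$ is a polynomial on $F$, of degree $N$. On a segment in
the convex set $\Omega+iF$, it is a constant times a product of at most $N$ zero-free
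affine functions, so its argument varies by at most $N\pi$. Thus the holomorphic
functions $\log B^\vs_{w'}$ have uniformly bounded imaginary parts. By the interior
gradient estimate for harmonic functions and homogeneity, they are uniformly Lipschitz
for $d$. Now $\log B^\vs_{w'}$ is linear in $\vs$, and the $\vs$ for which $\Delta^\vs$
is a polynomial span $\R^r$~\cite[Theorem 2.2]{Is}. So the same holds for every
$\vs\in\C^r$, and it remains to exponentiate.

\end{document}
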